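\documentclass[11pt]{article}
\usepackage[a4paper, total={5.8in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the local Donaldson--Scaduto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donaldson and Scaduto predicted that the product of an $A_2$-type ALE space with $\R^3$ contains an associative three-holed $3$-sphere with cylindrical ends. Habibi Esfahani and Li proved this, together with an $n$-ended generalization, using a real Monge--Amp\`ere equation on a polygon and geometric measure theory. We give a shorter proof of the general theorem. At each vertex of the polygon, a change of variables turns the singular Monge--Amp\`ere equation into a uniformly elliptic scalar equation in five dimensions. Smoothness and exponential decay then follow from interior estimates and the maximum principle. No geometric measure theory is needed.
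\end{abstract}

\section{Introduction}

Donaldson \cite{D} proposed to describe $G_2$-manifolds fibered by small coassociative K3 surfaces through data on the $3$-dimensional base. Donaldson and Scaduto \cite{DS} suggested that certain associative submanifolds then concentrate along graphs in the base. Their conjectural model for a trivalent vertex is an associative three-holed $3$-sphere in $K3\times\R^3$ with three cylindrical ends.

The local form of the conjecture asks for the same model in $X_{A_2}\times\R^3$, where $X_{A_2}$ is the ALE Gibbons--Hawking space with three non-collinear monopole points $p_1,p_2,p_3$. Let $\Sigma_i$ be the $2$-sphere lying over the segment $[p_i,p_{i+1}]$, and let $v_i$ be the unit vector along $p_{i+1}-p_i$. We give a new proof of the following two theorems of Habibi Esfahani and Li \cite{HL}.

\begin{theorem}[Local Donaldson--Scaduto conjecture]\label{thm:DS}
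The $G_2$-manifold $X_{A_2}\times\R^3$ contains a $U(1)$-invariant associative submanifold which is homeomorphic to a three-holed $3$-sphere and whose ends are asymptotic to $\Sigma_i\times\R^+v_i$, $i=1,2,3$.
\end{theorem}

More generally, let $X$ be an ALE or ALF Gibbons--Hawking space whose monopole points $p_1,\dots,p_n$, $n\ge3$, are the vertices of a convex planar polygon.

\begin{theorem}[The $n$-ended case]\label{thm:main}
For all real $c_1,\dots,c_n$ with $\sum c_i=0$, the Calabi--Yau $3$-fold $X\times\R^2$ contains a smooth, properly embedded, $U(1)$-invariant special Lagrangian $L$ homeomorphic to an $n$-holed $3$-sphere. Its $i$-th end converges exponentially, with all derivatives, to one half of the cylinder
\[
\Sigma_i\times\{y\in\R^2 : (p_{i+1}-p_i)\cdot y=c_i\}.
\]
In particular these special Lagrangians form an $(n-1)$-parameter family.
\end{theorem}

The corresponding uniqueness theorem is due to Bera, Habibi Esfahani and Li \cite{BHL}. To our knowledge, the only earlier existence proof is the one in \cite{HL}. There $L$ is the closure of a circle bundle over the gradient graph of a convex function $\varphi$, which solves a Monge--Amp\`ere equation on the polygon. We use the same $L$. The difficulty lies over the vertices, where the circles collapse and the equation is singular. In \cite{HL} it is handled by studying the subgradient sets of $\varphi$, showing that $L$ is a closed integral current, excluding singular tangent cones through the Joyce--Haskins classification, and applying Allard's theorem. The ends require a preliminary polynomial decay, Allard's theorem again, and an energy estimate.

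We replace these steps by one substitution. Choose affine coordinates $(r,w)$ in which the polygon is the wedge $|w|<r$ near a vertex. Let $\varphi^*(r,t)$ be the Legendre transform of $\varphi$ in $w$, and put
\[
\psi(x,t)=\frac{\varphi^*(|x|^2,t)}{|x|^2},\qquad x\in\R^4.
\]
Then $|\psi_t|\le1$, because $\psi_t=w/r$, and the Monge--Amp\`ere equation becomes
\[
\Delta_x\psi+a(|x|^2,\psi_t)\,\psi_{tt}=0
\]
with $a$ smooth and positive up to $x=0$. The vertex has become a line in $\R^5$, which is a removable singularity. The function $\psi$ gives an explicit chart of $L$ along the whole fixed curve over the vertex, and the same chart reaches down both adjacent ends.

The ingredients of this substitution have precedents. The partial Legendre transform is classical. In flat $\C^3$, the function $\varphi^*$ is Joyce's potential for $U(1)$-invariant special Lagrangians, and Joyce also uses the divergence form equation for its derivative \cite[\S4]{J}. By other methods, he shows that his solutions which are singular along a whole axis give unions of two smooth special Lagrangians \cite[\S6.2]{J}. Partial Legendre transforms appear near the edges of polygons in \cite{R} and \cite{HL}. The closest analytic precedent is the work of Huang, Tang and Wang \cite{HTW} on the Monge--Amp\`ere obstacle problem. They divide by the distance to a singular point and apply a partial Legendre transform, obtaining an equation with a Bessel-type term. Reading such a term as part of a higher-dimensional Laplacian is an old device \cite{W}. What we add is the observation that, for a Gibbons--Hawking pole at a convex corner, the resulting equation is uniformly elliptic without any a priori estimate.

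\vspace{5pt}

\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes conventions, deduces Theorem \ref{thm:DS} from Theorem \ref{thm:main}, and lists the standard PDE results we use. Section \ref{sec:MA} constructs $\varphi$ and proves that $\psi$ is smooth. Section \ref{sec:geometry} proves Theorem \ref{thm:main}. Sections \ref{sec:reduction} and \ref{sec:Dirichlet} and the Appendix follow \cite{HL}, but no result of that paper is assumed.

\section{Preliminaries: ambient spaces and standard estimates}\label{sec:prelim}

We keep the geometric conventions of \cite{HL}.

\vspace{5pt}\noindent
\textbf{Hyperk\"ahler structure.}
Let $U\subset\R^2\times\{0\}\subset\R^3$ be the interior of a convex polygon with vertices $p_1,\dots,p_n$, listed counterclockwise, with indices modulo $n$. For a constant $A\ge0$ put
\[
V(u)=A+\sum_{i=1}^n\frac1{2|u-p_i|}.
\]
The Gibbons--Hawking space $X$ has a $U(1)$-action with quotient map $\pi=(u_1,u_2,u_3):X\to\R^3$. The action has one fixed point over each $p_i$ and is free elsewhere. With a connection form $\theta$ satisfying $d\theta=-*dV$, the metric and K\"ahler forms are
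\[
g_X=V^{-1}\theta^2+V|du|^2,\qquad \omega_j=\theta\wedge du_j+V\,du_k\wedge du_l,
\]
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. The space is ALE if $A=0$ and ALF if $A>0$. We have $\Sigma_i=\pi^{-1}[p_i,p_{i+1}]$.

Let $W\subset\R^3$ be an open half-space containing $p_i$ and no other $p_j$. Over $W$, the pair $(V,\theta)$ differs from that of flat $\C^2$ by a smooth function and a smooth $1$-form on $W$. This identification defines the smooth structure at the fixed point. Thus $\pi^{-1}(W)$ has smooth coordinates $(z_1,z_2)$ in which $\pi$ is the Hopf map,
\begin{equation}\label{eq:Hopf}
\pi(z_1,z_2)=p_i+\Big(z_1z_2,\ \tfrac12\big(|z_1|^2-|z_2|^2\big)\Big)\in\C\times\R=\R^3.
\end{equation}

\vspace{5pt}\noindent
\textbf{Calabi--Yau structure.}
On $Z=X\times\R^2_{(y_1,y_2)}$ take the product metric and
\[
\omega=\omega_3+dy_2\wedge dy_1,\qquad \Omega=(\omega_1+\sqrt{-1}\,\omega_2)\wedge(dy_2+\sqrt{-1}\,dy_1).
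\]
A $3$-dimensional submanifold is special Lagrangian if $\omega$ and $\Im\Omega$ vanish on it. It is then oriented and calibrated by $\Re\Omega$.

Let $R$ be the clockwise rotation of the plane by $90^\circ$. Then $\tilde v_i=Rv_i$ is the outward normal of $U$ along $[p_i,p_{i+1}]$. The model ends are
\[
L_i=\Sigma_i\times\{y : (p_{i+1}-p_i)\cdot y=c_i,\ \ \tau:=\tilde v_i\cdot y>0\}.
\]
The convergence in Theorem \ref{thm:main} means the following. Outside a compact set, $L$ is the disjoint union of the graphs of normal vector fields $\nu_i$ over $L_i\cap\{\tau>\tau_0\}$, and there is $\mu>0$ with $|\nabla^k\nu_i|=O(e^{-\mu\tau})$ for every $k\geq 0$.

\vspace{5pt}\noindent
\textbf{$G_2$ structure.}
On $X\times\R^3=Z\times\R_{y_3}$ the $G_2$-form is $\phi=-dy_3\wedge\omega-\Im\Omega$. The isometric embedding $(q,y)\mapsto(q,R^{-1}y,0)$ of $Z$ pulls $\phi$ back to $\Re\Omega$, so it takes special Lagrangians to associatives. If $c_i=0$, it takes $L_i$ to $\Sigma_i\times\R^+v_i$. Three non-collinear points can be put in the position above by a Euclidean motion. Hence Theorem \ref{thm:DS} is the case $n=3$, $A=0$, $c_i=0$ of Theorem \ref{thm:main}.

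\vspace{5pt}\noindent
\textbf{Standard estimates.}
We use four facts about convex Alexandrov solutions of $\det D^2v=f$ on a bounded convex domain $D\subset\R^2$, where $0\le f\in L^1(D)$. See \cite{RT} for the first and \cite{F} for all four.
\begin{itemize}
\item[(M1)] If $D$ is strictly convex, there is a solution in $C(\overline D)$ with any given continuous boundary values.
\item[(M2)] (Alexandrov's estimate.) If $v\in C(\overline D)$ and $v\ge0$ on $\partial D$, then $v(u)\ge-C\big(\operatorname{diam}(D)\operatorname{dist}(u,\partial D)\int_Df\big)^{1/2}$ with $C$ universal.
\item[(M3)] Locally uniform limits of solutions are solutions.
\item[(M4)] (Regularity in dimension two.) If $f$ is smooth and positive in $D$, then $v$ is smooth in $D$.
\end{itemize}
We also use the interior theory of linear elliptic equations \cite[Chapters 6 and 8]{GT}. Let $v\in W^{1,2}_{\rm loc}$ be a bounded weak solution of $\operatorname{div}(\mathcal A\nabla v)=0$ on a ball, with $\mathcal A$ measurable, bounded and uniformly elliptic. Then $v\in C^\alpha_{\rm loc}$ for some $\alpha\in(0,1)$ (De Giorgi--Nash). If $\mathcal A\in C^{k,\alpha}$, $k\ge0$, then $v\in C^{k+1,\alpha}_{\rm loc}$ (Schauder). In both cases the norm on a smaller ball is at most $C\sup|v|$, where $C$ depends only on the balls and the bounds for $\mathcal A$. For classical solutions of $\mathcal A^{jl}v_{jl}=0$ with $\mathcal A\in C^{k,\alpha}$, the same bound holds in $C^{k+2,\alpha}$.

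\section{The real Monge--Amp\`ere equation and its partial Legendre transform}\label{sec:MA}

\subsection{The reduction}\label{sec:reduction}

For a smooth function $\varphi$ on $U$, consider the $U(1)$-invariant $3$-manifold
\[
L^\circ=\{(q,y)\in Z : \pi(q)\in U,\ y=\nabla\varphi(\pi(q))\}.
\]
On $\{u_3=0\}$ we have
\[
\omega=V\,du_1\wedge du_2-dy_1\wedge dy_2,\qquad \Im\Omega=\theta\wedge(du_1\wedge dy_1+du_2\wedge dy_2).
\]
The second form vanishes on $L^\circ$, and the first vanishes exactly when
\begin{equation}\label{eq:MA}
\det D^2\varphi=V.
\end{equation}
Since $\sum c_i=0$, we can choose $b_1,\dots,b_n$ with $c_i=b_{i+1}-b_i$. We impose
\begin{equation}\label{eq:bdry}
\varphi(p_i)=b_i,\qquad \varphi\text{ is affine on each edge }[p_i,p_{i+1}].
\end{equation}

\subsection{The Dirichlet problem}\label{sec:Dirichlet}

\begin{proposition}\label{prop:Dirichlet}
There is a convex function $\varphi\in C(\overline U)\cap C^\infty(U)$ satisfying \eqref{eq:MA} and \eqref{eq:bdry}.
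\end{proposition}

\begin{proof}
Let $\ell_i$ be the distance to the line through $p_i$ and $p_{i+1}$, an affine function on $\overline U$. Take an affine function with values $b_i,b_{i+1}$ at these two points, and add or subtract a large multiple of $\ell_i$. This gives affine functions $\alpha_i^\pm$ which equal the boundary data on the $i$-th edge and satisfy $\alpha_i^-(p_j)\le b_j\le\alpha_i^+(p_j)$ for all $j$. Hence $g=\max_j\alpha_j^-$ satisfies $\alpha_i^-\le g\le\alpha_i^+$ on $\overline U$ for all $i$.

The strictly convex domains $U_k=\{u\in U:\prod_i\ell_i>1/k\}$ exhaust $U$, and $V\in L^1(U)$. By (M1) there is a solution $\varphi_k$ of \eqref{eq:MA} on $U_k$ with boundary values $g$. Convexity and (M2) give
\[
\alpha_i^--C\ell_i^{1/2}\le\varphi_k\le\alpha_i^+\qquad\text{for all }i,
\]
with $C$ independent of $k$. So a subsequence of the convex functions $\varphi_k$ converges locally uniformly. The limit $\varphi$ obeys the same bounds, and therefore attains the boundary data continuously. It is a smooth solution by (M3) and (M4).
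\end{proof}

This proposition is also covered by the general existence theorem of Hartenstine \cite{H} together with (M4). From now on we fix $\varphi$, and let $L$ be the closure of $L^\circ$ in $Z$.

\subsection{Infinite slope along the edges}

The next lemma is a boundary form of Alexandrov's strict convexity theorem in the plane. It corresponds to the gradient divergence in \cite{HL}, and we prove it with a barrier.

\begin{lemma}\label{lem:slope}
At a point $u_*$ of an open edge $(p_i,p_{i+1})$, the one-sided derivative of $\varphi$ in any direction pointing into $U$ is $-\infty$.
\end{lemma}

\begin{proof}
Take Euclidean coordinates $(\sigma,\ell)$ centered at $u_*$, with $\ell=\ell_i$. Put $h(\sigma)=\delta\cos(\sigma/\delta)$, with $\delta$ so small that
\[
D=\{|\sigma|<\pi\delta/2,\ 0<\ell<h(\sigma)\}\subset U.
\]
The function $\beta=\ell\log(\ell/h(\sigma))$ extends continuously by zero to $\partial D$, and $\det D^2\beta=-h''/h=\delta^{-2}$. Choose $\varepsilon>0$ with $\varepsilon^2\delta^{-2}<\inf_UV$. At an interior maximum of $\varphi-\alpha_i^+-\varepsilon\beta$ we would have $0<D^2\varphi\le\varepsilon D^2\beta$, contradicting \eqref{eq:MA}. Since $\varphi\le\alpha_i^+$ on $\partial D$, it follows that $\varphi\le\alpha_i^++\varepsilon\beta$ on $\overline D$. Equality holds at $u_*$, where $\beta$ has derivative $-\infty$ in every inward direction.
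\end{proof}

\subsection{A uniformly elliptic equation at each vertex}\label{sec:vertex}

Fix a vertex $p_i$. Subtracting an affine function from $\varphi$ translates $L$ and its model cylinders by a common vector in $\R^2$. So we may assume that $\varphi=0$ on the two edges through $p_i$, and then $c_{i-1}=c_i=0$. Define affine coordinates $(r,w)$ by
\[
u=p_i+r\xi+w\eta,\qquad \xi=\tfrac12(p_{i+1}+p_{i-1})-p_i,\qquad \eta=\tfrac12(p_{i+1}-p_{i-1}).
\]
Then $p_i=(0,0)$ and $p_{i\pm1}=(1,\pm1)$. By convexity $r(p_j)\ge1$ for all $j\ne i$, and
\[
T:=U\cap\{r<1\}=\{|w|<r<1\}
\]
is the open triangle with vertices $p_{i-1},p_i,p_{i+1}$. Equation \eqref{eq:MA} reads $\varphi_{rr}\varphi_{ww}-\varphi_{rw}^2=JV$, where $J=\det(\xi,\eta)^2>0$.

For $0<r<1$ and $t\in\R$, define the partial Legendre transform
\[
\varphi^*(r,t)=\max_{|w|\le r}\big(tw-\varphi(r,w)\big).
\]
We have $\varphi_{ww}>0$, and Lemma \ref{lem:slope} gives $\varphi_w\to\pm\infty$ as $w\to\pm r$. Thus $(r,w)\mapsto(r,t)=(r,\varphi_w)$ is a diffeomorphism from $T$ onto $(0,1)\times\R$, and $\varphi^*$ is smooth. At corresponding points,
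\begin{equation}\label{eq:first}
\varphi^*_t=w,\qquad \varphi^*_r=-\varphi_r.
\end{equation}
Differentiating again gives $\varphi^*_{tt}=1/\varphi_{ww}$ and $\varphi^*_{rr}=-\varphi_{rr}+\varphi_{rw}^2/\varphi_{ww}$. Therefore
\begin{equation}\label{eq:strip}
\varphi^*_{rr}+JV\varphi^*_{tt}=0.
\end{equation}

Let $B$ be the open unit ball in $\R^4$. On $(B\setminus\{0\})\times\R$ put
\[
r=|x|^2,\qquad \psi(x,t)=\frac{\varphi^*(r,t)}{r},\qquad s=\psi_t=\frac wr\in(-1,1).
\]
For a function $f$ of $r=|x|^2$ we have $\Delta_xf=4rf''+8f'=4(rf)''$. So \eqref{eq:strip} becomes
\begin{equation}\label{eq:five}
\Delta_x\psi+a(|x|^2,s)\,\psi_{tt}=0,\qquad a=4JrV.
\end{equation}
To compute $a$, write $\gamma(s)=\xi+s\eta$, which never vanishes. Then $u=p_i+r\gamma(s)$, and the factor $r$ cancels the pole of $V$:
\[
a(r,s)=\frac{2J}{|\gamma(s)|}+4Jr\Big(A+\sum_{j\ne i}\frac1{2|p_i+r\gamma(s)-p_j|}\Big).
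\]
This function is smooth and positive on $[0,1)\times[-1,1]$.

\begin{proposition}\label{prop:psi}
The function $\psi$ extends smoothly to $B\times\R$. For each $\rho<1$, every derivative of $s=\psi_t$ is bounded on $\{|x|\le\rho\}\times\R$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Removing the axis).} Differentiating \eqref{eq:five} in $t$ gives, for $x\ne0$,
\begin{equation}\label{eq:div}
\Delta_xs+\partial_t\big(a(|x|^2,s)\,\partial_ts\big)=0.
\end{equation}
We view this as a linear equation for $s$ in divergence form. Since $|s|\le1$, its coefficients are bounded and uniformly elliptic on $\{|x|\le\rho\}\times\R$ for each $\rho<1$.

Let $\chi_\varepsilon(x)$ be a cutoff which vanishes for $|x|\le\varepsilon$, equals $1$ for $|x|\ge2\varepsilon$, and satisfies $\int_{\R^4}|\nabla\chi_\varepsilon|^2=O(\varepsilon^2)$. For $\zeta\in C_c^\infty(B\times\R)$ we have $\zeta\chi_\varepsilon\to\zeta$ in $W^{1,2}$. Testing \eqref{eq:div} against $\zeta^2\chi_\varepsilon^2s$ gives
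\[
\int\zeta^2\chi_\varepsilon^2|\nabla s|^2\le C\int s^2|\nabla(\zeta\chi_\varepsilon)|^2\le C(\zeta).
\]
So $\zeta\chi_\varepsilon s$ is bounded in $W^{1,2}$, and $s\in W^{1,2}_{\rm loc}(B\times\R)$. Testing against $\zeta\chi_\varepsilon$ and letting $\varepsilon\to0$ shows that \eqref{eq:div} holds weakly on all of $B\times\R$.

\textbf{Step 2 (Interior estimates).} By De Giorgi--Nash, $s$ is locally H\"older continuous. If $s$ is locally $C^{k,\alpha}$, then so is $a(|x|^2,s)$, and the Schauder estimate makes $s$ locally $C^{k+1,\alpha}$. Hence $s$ is smooth. The bound on $|s|$ and the ellipticity constants are independent of $t$, so all these estimates are uniform in $t$.

\textbf{Step 3 (Recovering $\psi$).} By \eqref{eq:five} and Step 2, $\Delta_x\psi(\cdot,0)$ extends smoothly over $x=0$. So near $0$ the function $\psi(\cdot,0)$ is the sum of a smooth function and a harmonic function on a punctured ball. Since $\varphi$ is continuous and $\varphi(p_i)=0$, we have $\varphi^*(r,0)\to0$ as $r\to0$, that is, $\psi(x,0)=o(|x|^{-2})$. As $|x|^{-2}$ is a multiple of the fundamental solution in $\R^4$, the singularity of the harmonic function is removable. Hence $\psi(x,t)=\psi(x,0)+\int_0^ts(x,t')\,dt'$ is smooth.
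\end{proof}

In particular $-\varphi(r,w)\le r\psi(x,0)\le Cr$ for $r\le1/2$. Since $\varphi$ is bounded and the vertex was arbitrary, we obtain
\begin{equation}\label{eq:cone}
\varphi(u)\ge\varphi(p_j)-C|u-p_j|\qquad\text{for all }u\in\overline U\text{ and all }j.
\end{equation}
Adding an affine function to $\varphi$ only changes the constant in this inequality.

\section{Smoothness, decay, and topology}\label{sec:geometry}

Theorem \ref{thm:main} follows from Propositions \ref{prop:smooth}, \ref{prop:ends} and \ref{prop:top} below. We keep the notation of Section \ref{sec:vertex}, writing $r_i$ for $r$ when the vertex matters. We extend $r_i$ to $\R^3$ independently of $u_3$ and pull it back to $Z$. Note that $r_i+r_{i+1}=1$ on the edge $[p_i,p_{i+1}]$.

\subsection{Charts along the fixed curves}

\begin{proposition}\label{prop:smooth}
$L$ is a smooth, properly embedded, $U(1)$-invariant special Lagrangian submanifold of $Z$ without boundary.
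\end{proposition}

\begin{proof}
Over $U$ we have $L=L^\circ$. The rest of $L$ lies over $\partial U$ and is covered by the open sets $Z_i=\{r_i<1\}\subset Z$. On $Z_i$ we use the coordinates $(z_1,z_2,y)$ from \eqref{eq:Hopf}.

Regard $\gamma(s)$ as a non-zero complex number and choose a smooth square root of it. For $z$ in the open unit disc $\D\subset\C$ and $t\in\R$, define
\begin{equation}\label{eq:chart}
\begin{gathered}
F_\psi(z,t)=\Big(z\sqrt{\gamma(\psi_t)},\ \bar z\sqrt{\gamma(\psi_t)},\ y\Big),\\
\text{where}\quad y\cdot\xi=-\psi-\tfrac12\,x\cdot\nabla_x\psi,\qquad y\cdot\eta=t,
\end{gathered}
\end{equation}
and everything is evaluated at $x=(z,0)\in\C^2=\R^4$. By Proposition \ref{prop:psi}, the map $F_\psi:\D\times\R\to Z_i$ is smooth.

The ambient functions $r_i$ and $y\cdot\eta$ pull back to $|z|^2$ and $t$, so $F_\psi$ is proper. Rotating $z\ne0$ moves $F_\psi(z,t)$ once around a free orbit. These two facts show that $F_\psi$ is injective, and is an immersion where $z\ne0$. It is also an immersion at $z=0$, since there $dz_1=\sqrt{\gamma(\psi_t)}\,dz$ and $d(y\cdot\eta)=dt$. Thus $F_\psi$ is an embedding with closed image in $Z_i$.

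For $z\ne0$, the point $F_\psi(z,t)$ lies over $u=p_i+r\gamma(s)\in T$, where $r=|z|^2$. By \eqref{eq:first},
\[
y\cdot\xi=-\partial_r(r\psi)=\varphi_r,\qquad y\cdot\eta=t=\varphi_w,
\]
which says that $y=\nabla\varphi(u)$. Since $(r,t)$ are global coordinates on $T$, the map $F_\psi$ takes the dense set $\{z\ne0\}$ onto $L^\circ\cap Z_i$. Its full image is therefore $L\cap Z_i$. So $L$ is a smooth submanifold, closed in $Z$. Invariance and the special Lagrangian equations pass from $L^\circ$ to $L$ by continuity.
\end{proof}

\subsection{Exponential decay along the ends}

Replace $\psi$ in \eqref{eq:chart} by the function $t$ or $-t$. The resulting embeddings $F_{\pm t}$ satisfy
\[
u=p_i+|z|^2(p_{i\pm1}-p_i),\qquad y\cdot(p_{i\pm1}-p_i)=0,\qquad y\cdot(p_{i\mp1}-p_i)=\mp2t.
\]
So $y$ points along the outward normal of the edge $[p_i,p_{i\pm1}]$ when $\pm t>0$. Hence $F_t$ parametrizes $L_i\cap Z_i$ for $t>0$, and $F_{-t}$ parametrizes $L_{i-1}\cap Z_i$ for $t<0$. In both cases $|t|$ is a positive multiple of $\tau$. It remains to compare $\psi$ with $|t|$.

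\begin{lemma}\label{lem:decay}
There is $\lambda>0$ such that $\psi-|t|$ and all its derivatives are $O(e^{-\lambda|t|})$ as $|t|\to\infty$, uniformly on $\{|x|\le\rho\}$ for each $\rho<1$.
\end{lemma}

\begin{proof}
The two signs of $t$ are symmetric, so let $t>0$. Put
\[
G(r,t)=r(\psi-t)=\max_{|w|\le r}\big(-t(r-w)-\varphi(r,w)\big).
\]
Taking $w=r$ shows that $G\ge0$. Applying \eqref{eq:cone} at $p_i$ and at $p_{i+1}$, we find $K>0$ such that on $\overline T$
\[
-\varphi\le Kr\qquad\text{and}\qquad -\varphi\le K(1-r)+K(r-w).
\]
Consequently
\begin{equation}\label{eq:G}
0\le G\le K\min(r,1-r)\le2Kr(1-r)\qquad\text{for }t\ge K.
\end{equation}

By \eqref{eq:strip}, $G$ is annihilated by $\mathcal L=\partial_r^2+JV\partial_t^2$. On $T$ we have $r\le C|u-p_i|$, and $1-r\le C|u-p_j|$ for $j\ne i$. So $r(1-r)V$ is bounded, and we can choose $\lambda>0$ with $\lambda^2Jr(1-r)V<2$. For $\varepsilon>0$, the function
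\[
H=2Kr(1-r)e^{-\lambda(t-K)}+\varepsilon(t-K)
\]
then satisfies $\mathcal LH<0$. Hence $G-H$ has no interior maximum in the half-strip $(0,1)\times(K,\infty)$. By \eqref{eq:G}, it extends continuously to the boundary, and it is non-positive there and for large $t$. Thus $G\le H$. Letting $\varepsilon\to0$ and dividing by $r$ gives
\[
0\le\psi-t\le2Ke^{-\lambda(t-K)}\qquad\text{on }B\times[K,\infty).
\]
Finally, $\psi-t$ solves the linear equation $(\Delta_x+a\,\partial_t^2)(\psi-t)=0$. By Proposition \ref{prop:psi}, all derivatives of the coefficient $a(|x|^2,s)$ are bounded on $\{|x|\le\rho'\}\times\R$ for each $\rho'<1$. The interior Schauder estimates give the decay of the derivatives.
\end{proof}

\begin{proposition}\label{prop:ends}
Outside a compact set, $L$ is the disjoint union of $n$ normal graphs over the ends of $L_1,\dots,L_n$. The graphs are $U(1)$-equivariant and decay exponentially with all derivatives.
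\end{proposition}

\begin{proof}
The part of $L$ outside $\bigcup_i\{r_i<3/4\}$ lies over a compact subset of $U$, so it is compact. The set $L\cap\{r_i<3/4\}$ is the image of $\{|z|^2<3/4\}\times\R$ under $F_\psi$, and a bounded range of $t$ contributes a relatively compact piece. By \eqref{eq:chart} and Lemma \ref{lem:decay}, on this domain
\begin{equation}\label{eq:close}
F_\psi-F_{\pm t}=O(e^{-\lambda|t|})\quad\text{with all derivatives, as }t\to\pm\infty.
\end{equation}
So outside a compact set, $L$ lies in thin tubular neighborhoods of the ends of the $L_i$. These are disjoint because the directions $\tilde v_i$ are distinct.

Let $\Pi$ be the nearest point projection to $L_i$. By \eqref{eq:close}, the map $F_t^{-1}\circ\Pi\circ F_\psi$ is exponentially close to the identity, with all derivatives, on the convex set $\{|z|^2<3/4,\ t>t_0\}$. For large $t_0$ it is therefore a diffeomorphism onto an open set containing $\{|z|^2\le2/3,\ t\ge t_0+1\}$. Since $F_\psi$ parametrizes all of $L\cap Z_i$, each small normal disc far out on $L_i\cap\{r_i<2/3\}$ meets $L$ exactly once. The normal field defined by these intersections decays exponentially with all derivatives, again by \eqref{eq:close}.

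The chart at $p_{i+1}$ gives the same conclusion on $L_i\cap\{r_{i+1}<2/3\}$, and the two regions cover $L_i$. Because the intersection point with each normal disc is unique, the two normal fields agree on the overlap and are $U(1)$-equivariant.
\end{proof}

\subsection{Topology of the special Lagrangian}

The following argument is a variant of the Heegaard splitting argument in \cite{HL}.

\begin{proposition}\label{prop:top}
$L$ is homeomorphic to $S^3$ with $n$ points removed, that is, to an $n$-holed $3$-sphere.
\end{proposition}

\begin{proof}
The quotient $L/U(1)$ is a surface with boundary. Its interior is $L^\circ/U(1)\cong U$, and the maps $F_\psi$ give boundary charts $(|z|^2,t)\in[0,1)\times\R$. By Proposition \ref{prop:ends} it has $n$ ends, each a half-strip $[p_i,p_{i+1}]\times(\tau_0,\infty)$. Adding one boundary point at infinity to each end gives a compact surface with interior $U$, which must be a closed disc. We may thus write the quotient map as
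\[
\kappa:L\to\overline\D\setminus\{e_1,\dots,e_n\},\qquad e_i\in\partial\D,
\]
where $|\kappa|=1$ exactly at the fixed points.

The circle bundle $L^\circ\to U$ is trivial, so there is a continuous equivariant map $\vartheta:L^\circ\to U(1)$. Consider
\[
\Big(\kappa,\ \sqrt{1-|\kappa|^2}\;\vartheta\Big):L\to S^3\subset\C^2,
\]
with second component zero at the fixed points. This is a continuous bijection onto $S^3\setminus\{(e_1,0),\dots,(e_n,0)\}$. By invariance of domain it is a homeomorphism.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:DS}.

\section{Appendix: the parameters}

The difference of two convex solutions of \eqref{eq:MA} satisfies a linear elliptic equation without lower order terms. By the maximum principle, solutions with vertex values $b_i$ and $b_i'$ differ by at most $\max_i|b_i-b_i'|$. So $\varphi$ is unique and depends continuously on the $b_i$, and $L$ depends only on the $c_i$. Different choices of the $c_i$ give different asymptotic cylinders. The family is therefore parametrized by the hyperplane $\{\sum c_i=0\}\subset\R^n$.

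We recall from \cite{HL} why this constraint cannot be dropped. Suppose a special Lagrangian has ends converging exponentially to $L_1,\dots,L_n$. Write $\vec\omega=(\omega_1,\omega_2)$, so that $\Im\Omega=d(y\cdot\vec\omega)$. On $L_i$ we have $\Re\Omega=-(v_i\cdot\vec\omega)\wedge d\tau$. With the induced boundary orientation, a cross-section $\Sigma_i$ therefore has $\int_{\Sigma_i}\vec\omega=-2\pi(p_{i+1}-p_i)$. Apply Stokes' theorem to the submanifold truncated at $\tau=\tau_1$ and let $\tau_1\to\infty$. This gives $0=-2\pi\sum_ic_i$.

\end{document}
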